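# Randomly connected cellular automata have no upper critical connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** I prove that the Chaté–Manneville rules on randomly connected lattices with symmetric bonds show non-trivial collective behaviour at every sufficiently large connectivity $C$. Near the maximum of the mean-field map, the rescaled density obeys an explicit two-dimensional quadratic map, with an error that is small uniformly in time. For every $k$, at least a constant times $\sqrt C$ rules have a limit cycle of least period $k$. As many rotate for ever with a period close to $2.80$. For infinitely many $C$, permanent oscillations also arise from the initial density $1/2$. In all these phases the site autocorrelation decays exponentially.

PACS: 05.50, 05.45, 02.50

---

A deterministic cellular automaton can be disordered at every site while its density oscillates regularly. The standard examples are the rules of Chaté and Manneville [1]. Mousseau [2] simulated them on randomly connected lattices of connectivity $C$. He found non-trivial phases from $C=4$ up to $C=100$, where only two rules survived, and suggested an upper critical connectivity of a few hundred.

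Several theoretical approaches are available. Binder and Privman [3] described such cycles by phenomenological second-order recursions, and cluster expansions for collective behaviour were developed in [4]. On trees the dynamic cavity equations [5–7] are exact, but they involve whole trajectories, and the large-$C$ analysis of Kanoria and Montanari [5] fixes the time first. Quasi-periodic motion has been proved for probabilistic automata built for that purpose [8]. I know of no proof of permanent collective oscillations for the Chaté–Manneville rules.

In this letter I give such a proof and show that the upper critical connectivity does not exist. The main step is to control the cavity equations for all times. I do this by applying Dobrushin's comparison method [9] along the time axis, as has been done in filtering theory [10].

Each site holds $s_i(t)\in\{0,1\}$, and all sites are updated together. The rule ${\cal R}^C_{S_{min}-S_{max}}$ sets $s_i(t+1)=1$ exactly when

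$$S_{min}\le s_i(t)+\sum_{j\sim i}s_j(t)\le S_{max}.$$

The lattice is the $C$-regular tree. The initial states are independent with density $c(0)$, and $c(t)=P(s_i(t)=1)$. This is the thermodynamic limit considered in [2]. Indeed, on a large random $C$-regular graph the radius-$t$ neighbourhoods of two typical sites are disjoint trees, so the fraction of ones at time $t$ converges in probability to $c(t)$.

Put $n=C+1$, $\varepsilon=n^{-1/2}$ and

$$w=S_{max}-S_{min}+1,\qquad p=\frac{S_{min}+S_{max}}{2n},\qquad q=1-p .$$

The mean-field map is $f(c)=P(S_{min}\le \mathrm{Bin}(n,c)\le S_{max})$. Define

$$\mu=n(f(p)-p),\qquad A=f'(p),\qquad K=-\frac{f''(p)}{2(n-1)},$$

$$\lambda=K\mu-\frac A2+\frac{A^2}4,\qquad \kappa=4K^2pq,\qquad v(t)=Kn\,(c(t)-p)-\frac A2,$$

with the convention $v(-1)=0$.

**Theorem 1.** *Fix a compact $I\subset(0,1)$ and $V>0$. Let $n$ be large, $p\in I$ and $|\mu|\le V$. If $|v(s)|\le V$ for all $s\le t$, then*

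$$v(t+1)=\lambda-v(t)^2-\kappa\,v(t-1)^2+O(\varepsilon).\tag{1}$$

*The threshold on $n$ and the implied constant depend only on $I$ and $V$, and not on $t$.*

Mean-field theory gives (1) without the term in $\kappa$. That term comes from the reaction of a site's neighbours to its own earlier state, and it does not vanish as $C\to\infty$.

**Theorem 2.** *Let $k\ge1$ and $\delta>0$. There is $h>0$ such that, for every sufficiently large $C$, each behaviour below is shown by at least $h\sqrt C$ rules, each for an interval of initial densities of length $h/C$.*

*(a) $c(t)$ converges exponentially fast to a periodic sequence of least period $k$.*

*(b) For all $t\ge t_0$, $c(t)=\bar c+\mathrm{Re}\,Z_t/C$, where $\bar c$ is a constant and*

$$\big||Z_t|-r\big|\le\delta r,\qquad |Z_{t+1}-e^{i\theta}Z_t|\le\delta r,\qquad\cos\theta=-5/8.$$

*Here $r>0$ and $t_0$ depend only on $\delta$.*

In (b) the period $2\pi/\theta\approx2.80$ is irrational, because $2\cos\theta$ is not an algebraic integer. A small $\delta$ therefore excludes any prescribed finite set of periods. The next result uses the initial condition of [2].

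**Theorem 3.** *There is $\delta>0$ such that, for infinitely many $C$, some rule started from $c(0)=1/2$ satisfies, for all $t\ge0$,*

$$|c(t)-\tfrac12|\le 2/C,\qquad |c(t+2)-c(t)|+|c(t+3)-c(t+1)|\ge\delta/C .$$

*Thus the density neither dies out, nor converges, nor approaches a cycle of period two.*

The proofs start with estimates on the binomial distribution. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Define $z(p)$ by $2\Phi(z)-1=p$, and put $z_n=w/(2\sqrt{npq})$. Under the hypotheses of Theorem 1, the Berry–Esseen bound gives $z_n=z(p)+O(\varepsilon)$. Let $F(\theta_1,\dots,\theta_n)$ be the probability that a sum of independent Bernoulli variables with means $\theta_a$ lies in $[S_{min},S_{max}]$.

**Lemma 1.** *Uniformly for $p$ and $z_n$ in compact subsets of $(0,1)$ and $(0,\infty)$,*

$$K=\frac{z_n\varphi(z_n)}{pq}+O(\varepsilon),\qquad A=\frac{(2p-1)z_n^2K}{3}+O(\varepsilon),$$

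$$\mu=n\,[2\Phi(z_n)-1-p]+E(p,z_n)+O(\varepsilon),$$

*where $E$ is continuous and $E(\frac12,z)=z\varphi(z)(z^2-1)/6$. If $\sum_a|\theta_a-p|$ is bounded, then*

$$n(F-p)=\mu+A\sum_a(\theta_a-p)-2K\sum_{a<a'}(\theta_a-p)(\theta_{a'}-p)+O(\varepsilon).\tag{2}$$

*Equation (2) may be differentiated once or twice, with the same error.*

*Proof.* Let $\sigma^2=npq$. By Stirling's formula, the binomial probability at $np+\sigma x$ is, for bounded $x$,

$$\frac{\varphi(x)}{\sigma}\Big[1+\frac{(q-p)(x^3-3x)}{6\sigma}+\frac{P_2(x,p)}{\sigma^2}+O(\sigma^{-3})\Big].$$

Here $P_2$ is a polynomial, and $P_2(x,\frac12)=-(x^4-6x^2+3)/48$. The window is symmetric about $np$, so the odd term cancels in $f(p)$. The midpoint rule gives

$$\sum\frac{\varphi(x)}\sigma=2\Phi(z_n)-1+\frac{z_n\varphi(z_n)}{12\sigma^2}+O(\sigma^{-4}),$$

and the formula for $\mu$ follows. With $B_m$ the probability function of $\mathrm{Bin}(m,p)$,

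$$f'(p)=n\,[B_{n-1}(S_{min}-1)-B_{n-1}(S_{max})],$$

$$f''(p)=n(n-1)[B_{n-2}(S_{min}-2)-B_{n-2}(S_{min}-1)-B_{n-2}(S_{max}-1)+B_{n-2}(S_{max})].$$

Inserting the expansion gives $A$ and $K$.

The function $F$ is symmetric and affine in each variable. At $(p,\dots,p)$ its first derivatives are $A/n$ and its mixed second derivatives are $-2K/n$. A third derivative is a difference of two second differences of the probability function of a sum of $n-3$ of the variables. That sum has variance of order $n$, so Fourier inversion bounds the derivative by $O(\int\omega^2e^{-\mathrm{const}\cdot n\omega^2}d\omega)=O(n^{-3/2})$. Taylor's formula completes the proof. ∎

I now recall the cavity recursion [5, Lemma 2.1 and Remark 2.2]. Cut one bond, and feed the site at its end a prescribed sequence $u=(u_0,u_1,\dots)$ in place of the missing neighbour. Let $x$ be the trajectory of this site, which has $d=C-1$ remaining neighbours. Let $g_t(x,u)$ be the probability that $x_t=1$ given $x_0,\dots,x_{t-1}$. It depends only on entries of $x$ and $u$ before time $t$. Write $g^1=g$, $g^0=1-g$, and

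$$G_t=n(g_t-p).$$

The site follows $x$ exactly when it starts at $x_0$ and its $d$ subtrees, driven independently by $x$, return trajectories $y^1,\dots,y^d$ that reproduce $x$. Hence

$$G_{t+1}(x,u)=\pi(\Omega),\qquad \Omega=n\big[F\big(x_t,u_t,g_t(y^1,x),\dots,g_t(y^d,x)\big)-p\big].\tag{3}$$

Here $\pi$ is the probability measure on the *slices* $y_s=(y_s^1,\dots,y_s^d)$, $0\le s<t$, given by

$$\pi(y)\propto\prod_{s<t}\Big[\chi_s(y_s)\prod_a g_s^{y_s^a}(y^a,x)\Big].$$

The indicator $\chi_s$ requires the rule, applied to $x_s+u_s+\sum_ay_s^a$, to return $x_{s+1}$.

By the same argument, the two ends of a bond in the uncut tree have trajectories $(x,u)$ with law $\prod_s g_s^{x_s}(x,u)\,g_s^{u_s}(u,x)$. Given their past, $x_t$ and $u_t$ are thus independent with means $g_t(x,u)$ and $g_t(u,x)$. I call this process the *bond chain*. Chains will be coupled by using the same uniform random numbers at each step.

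For a function $G$ of histories of length $s$, let $\mathrm{osc}^1_jG$ be its largest change when $x_{s-j}$ is flipped, and $\mathrm{osc}^2_jG$ the same for $u_{s-j}$. For sequences on $\mathbb Z$ put

$$[e]=\sum_i16^{|i|}|e_i| .$$

This norm is submultiplicative under convolution. Call a family $(G_s)_{s\le t}$ *admissible* if, for all $s$ and $j$,

$$|G_s|\le M_0,\quad \mathrm{osc}^1_jG_s\le\alpha_j,\quad \mathrm{osc}^2_jG_s\le\beta_j,\qquad\text{where } [\alpha]\le M_1,\ [\beta]\le M_2 .$$

The sequences $\alpha,\beta$ vanish for $j\le0$. The constants $M_i$ will be chosen in terms of $I$ and $V$. Implied constants may depend on them, but never on $t$.

Let $L$ bound $n|\partial_aF|$ on the set $\sum|\theta_a-p|\le2+M_0$. It does not depend on $M_1$ or $M_2$. Let $\langle\cdot\rangle$ denote the average over independent Bernoulli$(p)$ entries. Define

$$\xi_t=x_t-p,\qquad\eta_t=u_t-p,\qquad H_t(x)=\langle G_t(\cdot,x)\rangle,\qquad m_t=\langle H_t\rangle,$$

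$$Q(\xi,\eta,H)=\mu+A(\xi+\eta+H)-K\,[2\xi\eta+2(\xi+\eta)H+H^2].$$

**Lemma 2.** *For an admissible family and large $n$, the function defined by (3) satisfies*

$$G_{t+1}(x,u)=Q(\xi_t,\eta_t,H_t(x))+O(\varepsilon),\tag{4}$$

$$\mathrm{osc}^2_jG_{t+1}\le\rho_j,\qquad \mathrm{osc}^1_jG_{t+1}\le L\beta_{j-1}+\rho_j\qquad(j\ge2).\tag{5}$$

*The sequence $\rho$ is determined by $\alpha,\beta,n$ and the constants, and $[\rho]=O(\varepsilon)$.*

*Proof.* Given the other slices, $y_s$ has a law $\nu_s$ that is a product measure conditioned on $\chi_s=1$. The log-odds of coordinate $a$ is the change in $\sum_{r<t}\log g_r^{y^a_r}(y^a,x)$ when $y_s^a$ goes from 0 to 1. This formula defines $\nu_s$ for every configuration of the other slices. By admissibility, the log-odds equals $\log(p/q)+O(1/n)$.

Flipping $y^a_{s'}$ or $x_{s'}$ changes this log-odds by $O(\gamma_{s-s'}/n)$, where

$$\gamma_i=\sum_{j\ge|i|}(\alpha_j+\beta_j),\qquad[\gamma]=O(1).$$

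Indeed, only terms with $r\ge\max(s,s')$ contribute, and each is bounded by twice its oscillation in the older of the two variables.

By (2), the product measure gives $\{\chi_s=1\}$ a probability bounded below. Let $\psi$ be a function of one slice that is 1-Lipschitz for the Hamming distance. Its variance under the product measure is at most $d/4$. So under $\nu_s$ its mean square deviation from the product mean is $O(n)$. For the Wasserstein distance $W$ built on the Hamming distance, this has two consequences.

(i) The law $\nu_s$ is within $O(\sqrt n)$ of the Bernoulli$(p)$ product measure.

(ii) Changing the log-odds by amounts $\ell_a$, within the range above, moves $\nu_s$ by $O(\sqrt n)\sum_a|\ell_a|$. This holds because the derivative of $\nu_s(\psi)$ in the $a$-th log-odds is $\mathrm{Cov}(y_s^a,\psi)=O(\sqrt n)$.

In particular, flipping one $y^a_{s'}$ moves $\nu_s$ by at most $B\varepsilon\gamma_{s-s'}$, for a constant $B$.

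Let $\pi'$ be another measure whose one-slice conditional laws satisfy $W(\nu_s,\nu_s')\le\sqrt n\,b_s$ in every configuration. Run the heat-bath chains of $\pi$ and $\pi'$ together, updating the same uniformly chosen slice with an optimal coupling. Start from $\pi\otimes\pi'$ and take a Cesàro limit. This gives a stationary coupling of $\pi$ and $\pi'$. By stationarity, its mean Hamming distances satisfy

$$e_s\le\sqrt n\,b_s+B\varepsilon\sum_{s'}\gamma_{s-s'}e_{s'}.$$

Iterating gives $e\le\sqrt n\,D*b$, where $D=\sum_{m\ge0}(B\varepsilon\gamma)^{*m}$ and $[D]\le2$ for large $n$. Consequently, if a function $U$ changes by at most $l_s/n$ under one flip in slice $s$, then

$$|\pi(U)-\pi'(U)|\le\varepsilon\sum_{s,s'}l_sD_{s-s'}b_{s'}.\tag{6}$$

For $U=\Omega$ one can take $l_s=L\alpha_{t-s}$.

First let $\pi'$ be the Bernoulli$(p)$ product measure $\pi_0$. By (i), $b_s=O(1)$, so

$$|\pi(U)-\pi_0(U)|=O(\varepsilon)\sum_sl_s.\tag{7}$$

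By (2), $\Omega=Q(\xi_t,\eta_t,\bar G)+O(\varepsilon)$, where $\bar G=n^{-1}\sum_aG_t(y^a,x)$. Under $\pi_0$, $\bar G$ has mean $H_t(x)+O(1/n)$ and variance $O(1/n)$. This proves (4).

Next let $\pi'$ be obtained by flipping $x_r$ or $u_r$. The constraints change only at slices $r-1$ and $r$. By (i) and (ii), $b_s=O(\gamma_{s-r}+1_{|s-r|\le1})$. Hence

$$|\pi(U)-\pi'(U)|\le\varepsilon\sum_sl_s\Gamma_{s-r},\qquad[\Gamma]=O(1),\tag{8}$$

where $\Gamma$ does not depend on $r$ or $t$. For $r=t+1-j<t$, the function $\Omega$ does not contain $u_r$, and flipping $x_r$ changes it by at most $L\beta_{j-1}$. So (5) holds with $\rho_j=\varepsilon L(\alpha*\Gamma)_{j-1}$. ∎

*Proof of Theorem 1.* Put $\bar v_s=Km_s-A/2$ and $\bar v_{-1}=0$. Suppose that $(G_s)_{s\le t}$ is admissible. Couple the bond chain with independent Bernoulli$(p)$ variables. A mismatch has probability $O(1/n)$ at each step, and the oscillations of $G_s$ are summable. Therefore

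$$v(s)=\bar v_s+O(1/n)\qquad(s\le t).\tag{9}$$

Average (4), at time $s\le t$, over $x$. Since $\xi_s$ is centred and independent of $H_s(x)$,

$$H_{s+1}(u)=m_{s+1}-2\bar v_s\eta_s+O(\varepsilon),\qquad m_{s+1}=\mu+Am_s-K\langle H_s^2\rangle+O(\varepsilon).\tag{10}$$

Also $H_0=m_0$. By (9), (10) and $|v(s)|\le V$, all $|H_s|$ with $s\le t$ are bounded, for large $n$, by a number $V_1$ that depends only on $I$ and $V$.

Choose $M_0$ to exceed by one both $V_1$ and the largest value of $|Q|$ for $|\xi|,|\eta|\le1$ and $|H|\le V_1$. Then (4) gives $|G_{s+1}|\le M_0$. Set

$$M_2=32M_0+1,\qquad M_1=32M_0+16LM_2+1 .$$

Oscillations at lag one are at most $2M_0$. Applying (5) to every $s\le t$ then shows that $(G_s)_{s\le t+1}$ is admissible, for $n$ beyond a threshold independent of $t$. The constant $G_0$ starts the induction.

Finally, (10) gives

$$\langle H_t^2\rangle=m_t^2+4pq\,\bar v_{t-1}^2+O(\varepsilon).$$

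Substituting this in the equation for $m_{t+1}$ gives (1) for $\bar v$, and (9) transfers it to $v$. ∎

The parameters of (1) cannot be tuned freely, since $S_{min}$ and $S_{max}$ are integers. The next lemma shows that this is no obstacle.

**Lemma 3.** *For every non-empty open ${\cal U}\subset(0,1)\times\mathbb R$ there are $I$, $V$ and $h>0$ such that, for all large $n$, at least $h\sqrt n$ rules have $(p,\lambda)\in\cal U$, $p\in I$ and $|\mu|\le V$.*

*Proof.* The function $\omega(p)=2\sqrt{pq}\,z(p)$ is analytic and positive on $(0,1)$, and tends to zero at both ends. No local inverse $P$ of $\omega$ is a polynomial. Otherwise $P(\omega(p))=p$ would hold on all of $(0,1)$, and $P(0)$ would equal both 0 and 1. We can therefore choose $(p_0,\lambda_0)\in\cal U$ with $\omega'(p_0)\ne0$ and $P'''(\omega(p_0))\ne0$.

Let $w/\sqrt n$ range over a short interval $J$ around $\omega(p_0)$, and put $\zeta=np-nP(w/\sqrt n)$. For bounded $\zeta$ we have $z_n=z(p)\,\omega(p-\zeta/n)/\omega(p)$. Lemma 1 gives, with $z=z(p)$,

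$$\mu=-2z\varphi(z)\frac{\omega'(p)}{\omega(p)}\,\zeta+E(p,z)+O(\varepsilon).$$

So, up to $O(\varepsilon)$, $\lambda$ is a non-constant affine function of $\zeta$ with coefficients continuous in $p$. If $J$ is short enough, it suffices to place $\zeta$ in a certain fixed interval.

For given $w$, the available values of $\zeta$ are those in $\mathbb Z+(w-1)/2-nP(w/\sqrt n)$. The third derivative in $w$ of this shift has exact order $n^{-1/2}$. Van der Corput's test [11, Theorem 5.11] bounds an exponential sum of length $N$, whose phase has third derivative of exact order $\tau$, by $O(N\tau^{1/6}+N^{1/2}\tau^{-1/6})$. Here each Weyl sum is therefore $O(n^{5/12})=o(\sqrt n)$. The shifts are thus asymptotically equidistributed modulo one, and a positive fraction of the widths $w$ is suitable. ∎

For these rules Lemma 1 gives

$$\kappa=\frac{4z(p)^2\varphi(z(p))^2}{pq}+O(\varepsilon).$$

The main term tends to 0 as $p\to0$, and is about $0.735$ at $p=0.5$ and $0.925$ at $p=0.6$.

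Let $T$ be the planar map defined by (1) without its error term. Suppose that an orbit of $T$ started at $(v(0),0)$ enters the interior of a compact set that $T$ maps into its interior. The same then holds for any sequence that starts nearby and obeys the recursion up to a small enough error, and such a sequence never leaves the set. Theorem 1, applied inductively, and Lemma 3 thus realise this trapping with at least $h\sqrt C$ rules. Each works for an interval of $c(0)$ of length at least $h/C$. This applies to every $\lambda$ and every $0\le\kappa\le0.9$.

*Proof of Theorem 2(b).* The positive fixed point $v_*$ of $T$ solves $v_*+(1+\kappa)v_*^2=\lambda$. Its multipliers solve $\Lambda^2+2v_*\Lambda+2\kappa v_*=0$. For $1/2<\kappa<1$ they cross the unit circle transversally at

$$\lambda_c=\frac{1+3\kappa}{4\kappa^2},\qquad v_*=\frac1{2\kappa},\qquad\Lambda=e^{\pm i\theta},\quad2\cos\theta=-\frac1\kappa,$$

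and there is no strong resonance. At $\lambda_c$ the deviation $X=v-v_*$ obeys

$$X(t+1)+X(t)/\kappa+X(t-1)=-X(t)^2-\kappa X(t-1)^2 .$$

Substitute $X=2\,\mathrm{Re}(\zeta+a_2\zeta^2)+a_0|\zeta|^2+\cdots$, with $\zeta\mapsto e^{i\theta}\zeta(1+a_3|\zeta|^2+\cdots)$. Matching terms gives

$$a_0=-\frac{2\kappa(1+\kappa)}{1+2\kappa},\qquad a_2=-\frac{\kappa^2(1+\kappa e^{-2i\theta})}{(1-\kappa)(1+2\kappa)},\qquad a_3=\frac{i(1+\kappa e^{-i\theta})(a_0+a_2)}{\sin\theta}.$$

Hence

$$\mathrm{Re}\,a_3=-\frac{\kappa^2(2+3\kappa)}{1+2\kappa}<0 .$$

The Neimark–Sacker theorem [12, Sec. 4.7] now gives, for $\lambda$ slightly above $\lambda_c$, an asymptotically stable invariant closed curve. It attracts a neighbourhood of the fixed point, independent of $\lambda$, apart from the fixed point itself. In a linear complex coordinate with real part $v-v_*$, the curve is a circle of radius $r'\asymp\sqrt{\lambda-\lambda_c}$ up to $O(r'^2)$. On it $T$ is the rotation by $\theta$ up to $O(r'^2)$.

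It remains to reach this neighbourhood from $v(-1)=0$. Take $\kappa=4/5$, so that $\lambda_c=85/64$ and $v_*=5/8$. At $\lambda_c$, the choice $v(0)^2=125/64$ gives

$$v(1)=v(2)=-5/8,\qquad v(3)=v(4)=5/8 .$$

For $\lambda$ slightly above $\lambda_c$, a nearby $v(0)$ therefore lands in the neighbourhood. It can be chosen to miss the fixed point, since $v(4)$ is a non-constant polynomial in $v(0)$. Take $r'$ small compared with $\delta$, and trap the orbit in a thin neighbourhood of the curve. Undoing the rescaling gives (b). ∎

Trapping alone would give periodicity only up to a small error. Exact periodicity requires a Lipschitz version of Lemma 2. Let $\|\cdot\|$ be the supremum norm, and put $|\Delta|_i=\max_j2^j\mathrm{osc}^i_j\Delta$ for $i=1,2$.

**Lemma 4.** *Let $(G_s)_{s\le t}$ and $(\tilde G_s)_{s\le t}$ be admissible with the same $\alpha,\beta$. Put*

$$\Delta_s=G_s-\tilde G_s,\qquad N_s=\|\Delta_s\|+|\Delta_s|_1+|\Delta_s|_2,$$

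$$S=\max_s2^{s-t}\|\Delta_s\|,\qquad N=\max_s2^{s-t}N_s .$$

*The difference $\Delta'$ of their images under (3) satisfies*

$$\Delta'=Q(\xi_t,\eta_t,H_t)-Q(\xi_t,\eta_t,\tilde H_t)+O(\varepsilon N),\tag{11}$$

$$|\Delta'|_2=O(S+\varepsilon N),\qquad|\Delta'|_1=O(S+\varepsilon N+|\Delta_t|_2).\tag{12}$$

*Proof.* The segment joining the two families is admissible. For a function $\Psi$ of one trajectory, write $\bar\Psi=n^{-1}\sum_a\Psi(y^a)$. Along the segment, the derivative of (3) is

$$\pi(\dot\Omega)+\sum_{s<t}\mathrm{Cov}_\pi(\Omega,\bar\Psi_s),$$

where

$$\dot\Omega=\sum_a\partial_{a+2}F\;\Delta_t(y^a,x),\qquad\Psi_s(y)=\frac{(2y_s-1)\,\Delta_s(y,x)}{g_s^{y_s}(y,x)}.$$

Suppose that $\Psi$ depends only on times up to $s$. Tilting $\pi$ by $e^{\tau\bar\Psi}$ gives $b_{s'}=O(|\tau|\,\|\Psi\|)1_{s'\le s}$ in (6). Letting $\tau\to0$, we obtain

$$\mathrm{Cov}_\pi(\Omega,\bar\Psi)=O(\varepsilon)\,16^{s-t}\|\Psi\|.\tag{13}$$

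So the covariances sum to $O(\varepsilon N)$. By Lemma 1, $\dot\Omega$ has $l_s=O(N_t2^{s-t})$. Equation (7) and the derivative of (2) then give

$$\pi(\dot\Omega)=\partial_HQ\;\langle\Delta_t(\cdot,x)\rangle+O(\varepsilon N).$$

Integration along the segment proves (11). This also bounds the oscillations at lag one by $O(S+\varepsilon N)$.

Now flip $x_r$ or $u_r$, where $r=t+1-j$ and $j\ge2$. By (8), the change of measure alters $\pi(\dot\Omega)$ by $O(\varepsilon N2^{-j})$. The function $\dot\Omega$ does not contain $u_r$. Flipping $x_r$ changes it by $O(\|\Delta_t\|+|\Delta_t|_2)2^{-j}$.

For the covariance of index $s$, put $i=t-s$ and $J=j-2i-2$. I claim that it changes by

$$O(\|\Delta_s\|+\varepsilon N_s)\,4^{-i}2^{-j}.$$

If $J<0$, this follows by applying (13) before and after the flip.

If $J\ge0$, obtain $\Psi^0$ from $\Psi_s$ by setting all entries of $y$ and $x$ before time $s-J=r+i+1$ to zero. Then $\|\Psi_s-\Psi^0\|=O(N_s2^{-J})$. By (13), this remainder contributes $O(\varepsilon N_s16^{-i}2^{-J})$. The function $\Psi^0$ does not contain the flipped entry. Apply (8) to $\Omega\bar\Psi^0$, $\Omega$ and $\bar\Psi^0$, and include the explicit change $O(16^{-j})$ of $\Omega$. The change in $\mathrm{Cov}_\pi(\Omega,\bar\Psi^0)$ is then

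$$O(16^{-j}\|\Delta_s\|)+O(\varepsilon N_s)\sum_{m=0}^J2^{-m}16^{-(J-m+i+1)}.$$

The last sum is $O(16^{-i}2^{-J})$. Since $16^{-i}2^{-J}=4\cdot4^{-i}2^{-j}$ and $j\ge2i$, the claim follows. Summing over $i$ gives (12). ∎

*Proof of Theorem 2(a).* There is a $\lambda$ for which $0$ has least period $k$ under $v\mapsto\lambda-v^2$ [13]. At $\kappa=0$, any $k+1$ consecutive Jacobians of $T$ along this cycle have product zero. By trapping, with $p$ small, we can keep $v(t)$ as close to this cycle as we wish, for all $t$. The whole family $(G_s)$ is then admissible.

Define $\tilde G_s$ from $G_{s+k}$ by setting the first $k$ entries of both histories to zero. This family is admissible with the same $\alpha,\beta$. It obeys (3) up to an error $O(16^{-t})$. To see this, condition the measure defining $G_{t+k+1}$ on its first $k$ slices. Compared with the measure built from $\tilde G$, the log-odds in slice $s$ differ by $O(16^{-s}/n)$, and $\Omega$ differs by $O(16^{-t})$. Now apply (6). In the seminorms $|\cdot|_1$ and $|\cdot|_2$ the error is $O(8^{-t})$.

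Let

$$\tilde v_t=K\tilde m_t-A/2,\qquad\delta_t=\bar v_t-\tilde v_t,\qquad {\cal E}_t=\varepsilon\max_{s\le t}2^{s-t}N_s+8^{-t}.$$

Averaging (11) as in (10) gives

$$H_{t+1}-\tilde H_{t+1}=\delta_{t+1}/K-2\delta_t\eta_t+O({\cal E}_t).$$

Write $H_t^2-\tilde H_t^2=(H_t+\tilde H_t)(H_t-\tilde H_t)$. Use (10) for the first factor, noting that $\tilde H_t$ is within $O(16^{-t})$ of $H_{t+k}$. For $t\ge1$ this yields

$$\delta_{t+1}=-(\bar v_t+\tilde v_t)\delta_t-\kappa(\bar v_{t-1}+\tilde v_{t-1})\delta_{t-1}+O({\cal E}_t),$$

$$\|\Delta_{t+1}\|=O(|\delta_t|+|\delta_{t-1}|+{\cal E}_t).$$

After a bounded time, the coefficients of this linear recursion are close to those of the Jacobians along the cycle. We may therefore assume that it contracts by $2^{-(k+1)}$ every $k+1$ steps.

Over any finite time range, put $X=\max(4/3)^t|\delta_t|$ and $Y=\max(4/3)^tN_t$. The contraction gives $X=O(1+\varepsilon Y)$. The bound on $\|\Delta_{t+1}\|$, followed by the two bounds in (12), gives $Y=O(1+X+\varepsilon Y)$. For large $n$, both $X$ and $Y$ are thus bounded independently of the range. Hence $\|\Delta_t\|=O((3/4)^t)$.

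Finally, couple the bond chain at times $t+k$ with a copy at times $t$. The mismatch probabilities satisfy

$$e_t\le O(1/n)\Big[(3/4)^t+\sum_{j\le t}(\alpha_j+\beta_j)e_{t-j}\Big].$$

By induction $e_t=O((3/4)^t)$, and $|c(t+k)-c(t)|\le e_t$. So $c(t)$ converges exponentially to a $k$-periodic sequence. Its least period is $k$, because $v(t)$ stays close to a cycle with $k$ distinct values. ∎

*Proof of Theorem 3.* Let $z=z(1/2)=0.67449\ldots$ There are infinitely many even $w$ for which $w^2/z^2$ is within $o(1)$ of an even integer. This is clear if $z^2$ is rational, and follows from Weyl's theorem on quadratic sequences otherwise. For these $w$ take the even integer $n=w^2/z^2-6+o(1)$, and let $S_{min}+S_{max}=n-1$.

Then $p=\frac12-\frac1{2n}$ and $z_n=z(1+3/n+o(1/n))$. By Lemma 1, the parameters converge to

$$K=4z\varphi(z)\approx0.8573,\qquad\kappa=K^2\approx0.7350,$$

$$\lambda=\frac{3\kappa}2+\frac K2+\frac{\kappa(z^2-1)}{24}\approx1.5145 .$$

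Also $v(0)\to K/2\approx0.43$ and $v(1)\to\lambda-\kappa/4\approx1.33$. From now on $\lambda$ and $\kappa$ denote the limits.

I first prove boundedness. Let $x=\lambda-y^2-\kappa y'^2$, with $y,y'\in[-1,\lambda]$ and $y\le\lambda-y'^2$. There are three cases.

- If $x\ge0$, then $x^2+\kappa y^2\le(\lambda-y^2)^2+\kappa y^2\le\lambda^2<2.3$, by convexity in $y^2\in[0,\lambda]$.
- If $x<0\le y$, then $x\ge\lambda-y^2-\kappa(\lambda-y)\ge\lambda-\lambda^2$, by concavity in $y$. So $x^2+\kappa y^2\le(\lambda^2-\lambda)^2+\kappa\lambda^2<2.3$.
- If $x,y<0$, then $|x|\le1+\kappa\lambda^2-\lambda<1.2$. So $x^2+\kappa y^2<2.2$.

In every case the next value, $\lambda-x^2-\kappa y^2$, exceeds $-0.8$. This margin absorbs small errors. By induction with Theorem 1, for large $n$ and uniformly in $t$,

$$-1\le v(t)\le\lambda-v(t-1)^2+o(1).\tag{14}$$

This gives $|c(t)-\frac12|\le2/C$.

Suppose that the second assertion fails for every $\delta>0$. Along a subsequence, four consecutive values of $v$ then converge to an orbit of $T$ of period one or two in $[-1,\lambda]$. The two values of a genuine 2-cycle sum to $1/(1-\kappa)>2\lambda$, and the negative fixed point lies below $-1$. The limit must therefore be the fixed point $v_*\approx0.69$.

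Its multipliers are complex, with squared modulus $2\kappa v_*>1$. In a suitable norm, $T$ therefore expands distances from the fixed point, by a factor greater than one, on some ball around it. Choose radii tending to zero slowly enough that they dominate the errors in the recursion and that the orbits come within them. Let $t$ be the first time at which $(v(t),v(t-1))$ does so. By the expansion, the preceding pair lies outside the ball.

Pass to a further subsequence. In the limit $v(t)=v(t-1)=v_*$ and $v(t-2)\ne v_*$, which forces $v(t-2)=-v_*$. Since $v(-1),v(0),v(1)\ge0$, we have $t\ge4$. Running the recursion backwards gives

$$v(t-3)^2=v_*^2,\qquad v(t-4)^2=v_*^2+2v_*/\kappa .$$

But then (14) gives $v(t-3)\le v_*(1+\kappa v_*-2/\kappa)<-1.2\,v_*$, a contradiction. ∎

The failure of mean-field theory in these phases can be stated exactly. Equations (1) and (2) give

$$Kn\,[c(t+1)-f(c(t))]=-\kappa\,v(t-1)^2+O(\varepsilon).$$

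The mean-field error is thus of order $1/C$, the same order as the cycles. At $\lambda=85/64$, for instance, the mean-field map has an attracting cycle of period four instead of the rotation of Theorem 2(b).

The theory is also consistent with the data of [2], although the theorems are not claimed at $C=100$. There Lemma 1 gives $\kappa\approx0.76$ and $\lambda_c\approx1.4$ for windows of width seven. It gives $\lambda\approx0.8$ for ${\cal R}^{100}_{48-54}$ and $\lambda\approx1.6$ for ${\cal R}^{100}_{47-53}$, one on each side of the bifurcation. Mousseau reports two non-trivial rules around $C/2$, showing a noisy fixed point and a quasi-periodic cycle of width about $3/C$.

I turn last to individual sites. At small connectivity, the autocorrelations measured in [2] decay as a power law, with an exponent near $-2.5$ that appeared independent of $C$. This does not extend to the present phases.

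**Theorem 4.** *Under the hypotheses of Theorem 1, suppose that $|v(t)|\le V$ for all $t$, as in all the examples above. Then almost surely no site is eventually periodic, and for $t>t_0$,*

$$|\mathrm{Cov}(s_i(t),s_i(t_0))|=O(1/C)\,16^{-(t-t_0)}.$$

*Proof.* In the bond chain, the conditional probability that $x_t=1$ is always $p+O(1/n)$. Any given periodic continuation therefore has probability zero, and there are countably many of them.

Couple two copies of the chain with arbitrary pasts up to time $t_0$. For $t>t_0$ the mismatch probabilities obey $e_t\le(2/n)\sum_j(\alpha_j+\beta_j)e_{t-j}$, and $e_s\le1$ for $s\le t_0$. Induction gives $e_t\le2(M_1+M_2)\,16^{-(t-t_0)}/n$, which bounds the covariance. ∎

In summary, (1) there is no connectivity above which non-trivial rules disappear, even for the initial density $1/2$. (2) Every large connectivity supports at least of order $\sqrt C$ such rules, and any prescribed period occurs once $C$ is large enough. The intervals of initial densities found here have length of order $1/C$, so a scan from a single density can easily miss them. (3) The cycles of period close to three constructed here come from a Neimark–Sacker bifurcation, which the reaction along symmetric bonds makes possible.

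Some questions remain open. The thresholds on $C$ are not explicit, and the results say nothing about the lower critical value $C=4$. Theorem 2(b) also does not decide whether a given rule is exactly quasi-periodic or locks onto a long period.

---

[1] H. Chaté and P. Manneville, Europhys. Lett. **14**, 409 (1991); Prog. Theor. Phys. **87**, 1 (1992).

[2] N. Mousseau, Europhys. Lett. **33**, 509 (1996); cond-mat/9603130.

[3] P.-M. Binder and V. Privman, Phys. Rev. Lett. **68**, 3830 (1992); see also cond-mat/9211012.

[4] A. Lemaître, H. Chaté and P. Manneville, Phys. Rev. Lett. **77**, 486 (1996).

[5] Y. Kanoria and A. Montanari, Ann. Appl. Probab. **21**, 1694 (2011).

[6] F. Behrens, B. Hudcová and L. Zdeborová, *Dynamical phase transitions in graph cellular automata*, arXiv:2310.15894.

[7] D. Lacker, K. Ramanan and R. Wu, *Marginal dynamics of probabilistic cellular automata on trees*, arXiv:2510.22533.

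[8] B. Jahnel and C. Külske, *A class of non-ergodic probabilistic cellular automata with unique invariant measure and quasi-periodic orbit*, arXiv:1404.3314.

[9] R. L. Dobrushin, Theory Probab. Appl. **15**, 458 (1970).

[10] P. Rebeschini and R. van Handel, *Comparison theorems for Gibbs measures*, arXiv:1308.4117; *Phase transitions in nonlinear filtering*, arXiv:1401.6450.

[11] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed. (Oxford University Press, 1986).

[12] Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory*, 2nd ed. (Springer, 1998).

[13] N. Metropolis, M. L. Stein and P. R. Stein, J. Combin. Theory A **15**, 25 (1973).
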